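\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfns}[pro]{Definitions}
\newtheorem{facts}[pro]{Facts}
\newtheorem{rmk}[pro]{Remark}

\newcommand{\s}{\Sigma}
\newcommand{\del}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inter}{\operatorname{int}}

\title[A short construction of invariant Heegaard surfaces]{A Short Construction of Invariant Heegaard Surfaces in Manifolds with Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed, orientable, irreducible, atoroidal 3-manifold that is not Seifert fibered, with a strongly irreducible Heegaard surface of genus $g$. Rieck and Rubinstein proved that every orientation preserving involution of $M$ preserves both handlebodies of some Heegaard splitting of genus at most $8g-7$. We give a short proof of this theorem and of the resulting bounds for the genus of the quotient and the bridge number of the branch set. The main simplification is to let the surface coincide with its image along a subsurface, rather than cross it transversely.
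\end{abstract}

\maketitle

\section{Statements of results}

We are concerned with passing Heegaard splittings down a double cover $M\to N$, which may be branched over a link. A splitting of $M$ descends to $N$ when the covering involution preserves both of its handlebodies, so the problem is to find such a splitting and to control its genus. Y Rieck and J H Rubinstein \cite{RR} solved this problem starting from a strongly irreducible splitting. We give a simpler proof of their result, with the same hypotheses and the same bounds.

Throughout the paper, $M$ is a closed, connected, orientable, irreducible, atoroidal 3-manifold that is not Seifert fibered. In particular its Heegaard genus $g(M)$ is at least two. We fix a strongly irreducible Heegaard surface $\s\subset M$ and denote its genus by $g$.

\begin{rmk}
When $M$ is non-Haken, $\s$ can be any Heegaard surface of minimal genus, by Casson and Gordon \cite{CG}. In that case $g=g(M)$.
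\end{rmk}

The next three statements are Theorems 1.2--1.4 of \cite{RR}.

\begin{thm}[Invariant splitting]\label{thm:invariant}
For every orientation preserving involution $f$ of $M$ there is a Heegaard splitting $M=H_1\cup_S H_2$ with $f(H_1)=H_1$, $f(H_2)=H_2$ and
$$g(S)\le 8g-7.$$
\end{thm}

\begin{thm}[Genus of the quotient]\label{thm:quotient}
If $M$ is a double cover, branched or not, of an orientable manifold $N$, then
$$g(N)\le 4g-3.$$
\end{thm}

\begin{thm}\label{thm:bridge}
With respect to the Heegaard surface of $N$ constructed for Theorem~\ref{thm:quotient}, the branch set has bridge number at most $8g-6$.
\end{thm}

As in \cite{RR}, the plan is to cut $M$ into handlebodies by $\s\cup f(\s)$, to absorb the annular pieces of this complex into solid tori, and to puncture the remaining pieces. This plan and the final count are due to Rieck and Rubinstein; the use of solid tori goes back to \cite{Rieck}. Most of \cite{RR} is spent on the first two steps, and these are the steps we replace.

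For the first step, \cite{RR} develops an equivariant version of the graphic of Rubinstein and Scharlemann \cite{RS}, analyzes its double saddles case by case, and then runs a second labeling argument with a moving system of disks. The outcome is a transverse intersection \cite[Theorem~1.5]{RR}. We neither use nor reprove that auxiliary theorem. In its place we prove:

\begin{thm}\label{thm:flat}
Let $f$ be an orientation preserving involution of $M$. Then $\s$ is isotopic to a surface $P$ such that:
\begin{enumerate}
\item $R=P\cap f(P)$ is a compact subsurface of $P$.
\item No curve of $\del R$ is contained in a ball in $M$.
\item The exterior of $P\cup f(P)$ is a disjoint union of handlebodies.
\end{enumerate}
\end{thm}

To find $P$ we sweep $\s$ and its image across $M$ simultaneously, as Hodgson and Rubinstein did for lens spaces \cite{HR}. We stop at a level that has both of two labels or neither, even if the surfaces are tangent there. This way of stopping comes from Bachman, Schleimer and Sedgwick \cite[Section~3]{BSS}, who compare $\s$ with a fixed incompressible surface. We then press the two surfaces together near their intersection. After this, tangencies are no different from other points of intersection, and no analysis of saddles is needed.

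For the second step, \cite{RR} modifies the complex by a four-stage algorithm, which relies on the work of Kobayashi and Rieck on knot exteriors \cite{KR}. Conclusion (2) of Theorem~\ref{thm:flat} lets us read off all the solid tori from a single regular neighborhood instead.

\section{Outline}

\noindent{\bf Section~\ref{sec:background}:} Notation, the classical results we quote, and three lemmas derived from them.

\smallskip
\noindent{\bf Section~\ref{sec:sweep}:} We choose a level of a sweepout and make it meet its image in a subsurface.

\smallskip
\noindent{\bf Section~\ref{sec:essential}:} The inessential boundary curves of this subsurface are removed, all at once.

\smallskip
\noindent{\bf Section~\ref{sec:regions}:} We check that the resulting surface satisfies Theorem~\ref{thm:flat}.

\smallskip
\noindent{\bf Section~\ref{sec:tori}:} The annular pieces are enclosed in an invariant union of solid tori.

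\smallskip
\noindent{\bf Section~\ref{sec:surface}:} Proof of Theorem~\ref{thm:invariant}.

\smallskip
\noindent{\bf Section~\ref{sec:quotient}:} We pass to the quotient and obtain Theorems~\ref{thm:quotient} and~\ref{thm:bridge}.

\section{Background}\label{sec:background}

From now on $f\ne\mathrm{id}$ is a smooth orientation preserving involution of $M$. Its fixed set is a link, possibly empty. A set $A$ is \emph{invariant} if $f(A)=A$. Surfaces are piecewise smooth, curves are simple and closed, and $\eta(A)$ is a regular neighborhood of $A$, taken invariant when $A$ is. The \emph{exterior} of $A$ is $\cl(M\setminus\eta(A))$. We call a surface \emph{incompressible} if it has no compressing disk; spheres and disks are allowed. For two-sided surfaces this is equivalent to $\pi_1$-injectivity.

A \emph{position} is a surface $P$ isotopic to $\s$. We always write
$$M=V\cup_P W,\qquad Q=f(P).$$
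A \emph{meridian} is an essential curve of $P$ that bounds a disk in $V$ or in $W$. Strong irreducibility says that every meridian of $V$ meets every meridian of $W$.

Since $M$ is irreducible and is not $S^3$, each sphere in $M$ bounds exactly one ball. If the sphere lies in an irreducible submanifold, then so does this ball. The sphere \emph{encloses} a curve $\alpha$ if $\alpha$ lies in the interior of the ball; equivalently, if it is an essential sphere in $M\setminus\alpha$.

\begin{facts}\label{facts}
We use the following; for (1)--(3) see \cite{Hempel,Jaco}.
\begin{enumerate}
\item If a sphere enclosing $\alpha$ is surgered along a disk that misses $\alpha$, one of the two new spheres encloses $\alpha$.
\item A compact, connected, orientable, irreducible 3-manifold with nonempty boundary and free fundamental group is a handlebody.
\item A compressible torus in an orientable irreducible 3-manifold bounds a solid torus or lies in a ball.
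\item A closed orientable 3-manifold obtained from a circle bundle by Dehn filling is Seifert fibered or is a connected sum of lens spaces and copies of $S^2\times S^1$ \cite{Heil}. So if it is irreducible, it is Seifert fibered.
\item A nontrivial orientation preserving involution of a ball is conjugate to a half-turn \cite{Waldhausen}.
\end{enumerate}
\end{facts}

Let $\D$ be a collection of disjoint meridian disks of $W$. Denote by $P_\D\subset W$ the result of compressing $P$ along $\D$. Denote by $V_\D$ the union of $V$, $\eta(\D)$, and those components of $\cl(W\setminus\eta(\D))$ that are balls.

\begin{lem}[Casson and Gordon]\label{lem:CG}
If $\D\neq\emptyset$, then $V_\D$ is irreducible, and any curve of $P_\D$ that is null-homotopic in $V_\D$ bounds a disk in $P_\D$.
\end{lem}

\begin{proof}
By \cite{CG}, a manifold with a strongly irreducible Heegaard splitting in which neither compression body is a product is irreducible and has incompressible boundary. A copy of $P$ pushed into $V$ gives such a splitting of $V_\D$. The surface $P_\D$ consists of $\del V_\D$ and some spheres.
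\end{proof}

The next lemma is a variant of Scharlemann's no nesting lemma and local detection theorem \cite{Scharlemann}. We include a proof.

\begin{lem}\label{lem:ball}
An essential curve $\alpha\subset P$ that is contained in a ball is a meridian.
\end{lem}

\begin{proof}
Among spheres that enclose $\alpha$ and are transverse to $P$, let $S$ minimize $|S\cap P|$. It meets $P$, since $V$ and $W$ are irreducible. By minimality and Fact~\ref{facts}(1), the curves of $S\cap P$ are essential in $P$, and $S\cap V$ and $S\cap W$ are incompressible in $V$ and $W$. An innermost disk of $S$ lies in $W$, say. Let $\D$ consist of all the disk components of $S\cap W$.

Suppose that $S\cap W$ has other components. Among their boundary curves take one, $\delta$, that is innermost in $S$. The innermost disk it bounds lies in $V\cup\D$. By Lemma~\ref{lem:CG}, $\delta$ bounds a disk in $P_\D\subset W$, which contradicts the incompressibility of $S\cap W$.

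Hence $S\subset V_\D$, and by Lemma~\ref{lem:CG} the ball $B$ bounded by $S$ lies in $V_\D$. The component of $\cl(W\setminus\eta(\D))$ containing $\alpha$ misses $S$, so it lies in $B\subset V_\D$. By the definition of $V_\D$ it is a ball. Thus $\alpha$ bounds a disk in $W$.
\end{proof}

\begin{lem}\label{lem:dehn}
Let $X\subset M$ be a compact, invariant, irreducible 3-dimensional submanifold. Let $\Gamma\subset\del X$ be an invariant union of disjoint curves, each null-homotopic in $X$. Then $\Gamma$ bounds an invariant union of disjoint properly embedded disks in $X$.
\end{lem}

\begin{proof}
When $f$ has no fixed point on $\Gamma$, this is the Equivariant Dehn Lemma of Meeks and Yau \cite{MY} (see \cite{Edmonds} for a topological proof). If a curve $\gamma\subset\Gamma$ contains a fixed point, then $f$ reflects $\gamma$ and exchanges its two sides in $\del X$. Replace each such $\gamma$ by the boundary of a thin invariant annulus $A\subset\del X$ around it, and apply the first case. The annulus $A$ and its two disks form an invariant sphere. This bounds an invariant ball in $X$, which meets $\del X$ only in $A$ and so misses the other disks. By Fact~\ref{facts}(5), coning $\gamma$ to the center of the ball gives an invariant disk, which we use instead of the two.
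\end{proof}

\section{Sweepouts and flat intersection}\label{sec:sweep}

\begin{dfns}
Let $P$ be a position.
\begin{enumerate}
\item An essential curve of $P$ is \emph{free} if it lies in the interior of a ball disjoint from $Q$; equivalently, if some sphere disjoint from $Q$ encloses it. By Lemma~\ref{lem:ball}, a free curve is a meridian.
\item $P$ is \emph{balanced} if either it has no free curve, or both $V$ and $W$ have free meridians.
\item $P$ is \emph{flat} if $R=P\cap Q$ is a compact subsurface of $P$, possibly empty.
\end{enumerate}
\end{dfns}

Along any isotopy of $P$, with $Q=f(P)$ moving accordingly, having a free meridian on a given side is an \emph{open} condition: the same ball works at all nearby times.

\begin{pro}\label{pro:balanced}
There is a flat, balanced position.
\end{pro}

\begin{proof}
Let $h:M\to[-1,1]$ be a sweepout for $\s$. Thus $h^{-1}(-1)$ and $h^{-1}(1)$ are spines of the two handlebodies, $h$ has no critical points elsewhere, and each $\s_t=h^{-1}(t)$ with $|t|<1$ is a position, with sides $V_t=\{h\le t\}$ and $W_t=\{h\ge t\}$.

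\medskip
\noindent{\bf Step One: general position} ({\it cf.}\ \cite{HR}). We may assume that each spine is disjoint from its own image. Then the compact set $Z=\{h=h\circ f\}$ misses the spines. We perturb $h$ twice near $Z$.

First add a small generic function $w$ with $w\circ f=-w$, so that zero becomes a regular value of $h-h\circ f$. Off the fixed set this is ordinary transversality. Along the 1-dimensional fixed set, the two normal derivatives of $w$ can be chosen freely, so generically those of $h-h\circ f$ do not vanish together. Now $Z$ is an invariant surface. Next add a small invariant function, which does not change $Z$, so that $h|_Z$ becomes a Morse function \cite{Wasserman} with distinct values on distinct $f$-orbits of critical points.

A tangency of $\s_t$ and $f(\s_t)$ is a critical point of $h|_Z$. So for each $t$ the tangencies form at most one orbit.

\medskip
\noindent{\bf Step Two: choosing a level.} For $t$ near $-1$ the handlebody $V_t$ is disjoint from its image, so it has a free meridian. Likewise $W_t$ has one for $t$ near $1$. The two conditions therefore define nonempty open subsets of $(-1,1)$. By connectedness, some $t$ lies in both or in neither. For this $t$ the position $P=\s_t$ is balanced.

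\medskip
\noindent{\bf Step Three: flattening.} Let $n$ and $n'$ be the unit gradient fields of $h$ and $h\circ f$ in an invariant metric. They are exchanged by $f$. As the tangencies of $P$ and $Q$ form at most one orbit, there is a sign $\sigma=\pm1$ such that $n=\sigma n'$ at all of them. The field $\xi=n+\sigma n'$ is then transverse to both surfaces along $P\cap Q$, and $f_*\xi=\sigma\xi$.

Near $P\cap Q$, each short flow line of $\xi$ meets $P$ once and $Q$ once. The points halfway between, in flow time, form an invariant open surface $\Pi\supset P\cap Q$. In flow coordinates $(x,s)$, with $x\in\Pi$, we have $f(x,s)=(f(x),\sigma s)$, and $P$ and $Q$ are the graphs of functions $-u$ and $u$ on $\Pi$. The zero set of $u$ is $P\cap Q$.

Choose an invariant compact subsurface $R\subset\Pi$ containing $P\cap Q$ in its interior. Choose an invariant function $\rho:\Pi\to[0,1]$ that vanishes exactly on $R$ and equals $1$ outside a compact set. For $r\in[0,1]$, let $P^r$ be obtained from $P$ by replacing the graph of $-u$ with the graph of
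$$-\bigl(r+(1-r)\rho\bigr)u.$$
Then $f(P^r)$ is given by the same function with the opposite sign. So $P^0\cap f(P^0)=R$, and $P^0$ is flat.

It remains to see that $P^0$ is balanced. If $P$ has free meridians on both sides, their balls miss $P\cap Q$, and we make the modification away from these balls. Suppose that $P$ has no free curve. For $r>0$, rescaling the flow lines carries the pair $(P,Q)$ to $(P^r,f(P^r))$, so $P^r$ has no free curve. By openness, neither does $P^0$.
\end{proof}

\section{Essential, flat intersection}\label{sec:essential}

\begin{lem}\label{lem:curves}
Let $P$ be flat and balanced, and let $\gamma$ be a curve of $\del R$.
\begin{enumerate}
\item If $P$ has a free curve, then $\gamma$ is not a meridian.
\item $\gamma$ is essential in $P$ if and only if it is essential in $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There are free meridians on both sides, and both miss $\gamma\subset Q$. Apply strong irreducibility.

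(2) Suppose that $\gamma$ is essential in $P$ and bounds a disk in $Q$. Push $\gamma$ slightly into $P\setminus Q$. The new curve lies in a ball of the form $E\times[\epsilon,\epsilon']$ in a collar of $Q$, where $E\subset Q$ is a slightly larger disk and $\epsilon>0$. So it is free and $\gamma$ is a meridian, contrary to (1). The converse follows by applying $f$.
\end{proof}

\begin{pro}\label{pro:essential}
There is a flat, balanced position for which every curve of $\del R$ is essential.
\end{pro}

\begin{proof}
Start with the position $P$ of Proposition~\ref{pro:balanced}, and assume that $\del R$ has an inessential curve. Let $D_1,\dots,D_k$ be the maximal disks in $P$ bounded by curves of $\del R$; they are disjoint. Whenever $R$ lies on the inner side of $\del D_i$, enlarge $D_i$ slightly, so that its boundary misses $Q$. Put
$$P_*=P\setminus\bigcup_i\inter D_i,\qquad Q_*=f(P_*),\qquad R_*=R\cap P_*.$$
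We obtain $R_*$ from $R$ by discarding the planar components all of whose boundary curves are inessential. By Lemma~\ref{lem:curves}(2), $R_*$ is invariant, and so
$$P_*\cap Q=R_*=P\cap Q_*.$$
The inessential curves of $\del R_*$ belong to both $\del P_*$ and $\del Q_*$. Every other curve of $\del P_*$ misses $Q$, and every other curve of $\del Q_*$ misses $P$. Hence $\Gamma=\del P_*\cup\del Q_*$ is an invariant union of disjoint curves. Each of them bounds a disk, $D_i$ or $f(D_i)$, whose interior misses $P_*\cup Q_*$.

Let $X$ be the exterior of $P_*\cup Q_*$, taken so that $\Gamma\subset\del X$. The exterior of $P_*$ alone consists of $V$ and $W$ joined by 1-handles, so it is irreducible. The same holds for $Q_*$. Thus the ball bounded by any sphere in $X$ misses both $P_*$ and $Q_*$, and $X$ is irreducible. By Lemma~\ref{lem:dehn}, $\Gamma$ bounds an invariant union of disjoint disks in $X$.

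Cap off $P_*$ with these disks to obtain a closed surface $P'$. In an irreducible manifold a system of disjoint disks is determined up to isotopy by its boundary. Applying this in the exterior of $P_*$, we see that $P'$ is isotopic to $P$ relative to $P_*$. Its image $Q'$ is $Q_*$ capped off with disks of the same family. So $P'\cap Q'$ is $R_*$ with its inessential boundary curves capped off. This is a subsurface with essential boundary.

Finally we check that $P'$ is balanced. Any curve of $P\setminus Q$ that is essential in $P$ can be isotoped within $P\setminus Q$ to a curve $\alpha\subset P_*\setminus R_*$, and the same is true for $P'\setminus Q'$. Each of $Q$ and $Q'$ is obtained from $Q_*$ by adding disks that miss $\alpha$. By surgery along innermost subdisks of these and Fact~\ref{facts}(1), $\alpha$ is free for $P$ exactly when some sphere disjoint from $Q_*$ encloses it, and likewise for $P'$. So $P$ and $P'$ have free meridians on the same sides.
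\end{proof}

\section{The exterior of $P\cup f(P)$}\label{sec:regions}

Let $P$ be the position given by Proposition~\ref{pro:essential}. The two lemmas of this section show that it satisfies Theorem~\ref{thm:flat}.

Since $\del R$ is essential, a disk in $P$ whose boundary misses $Q$ is itself disjoint from $Q$. Therefore any compressing disk for $P\setminus Q$ in $M\setminus Q$ is a meridian disk for $P$, and its boundary is free.

\begin{lem}\label{lem:no-meridian}
No curve of $\del R$ is a meridian. Hence none is contained in a ball.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:curves}(1) we may assume that there is no free curve. Then $P\setminus Q$ is incompressible in $M\setminus Q$. Applying $f$, we find that $Q\setminus P$ is incompressible in $M\setminus P$. If a curve of $\del R$ were a meridian, then a parallel curve in $P\setminus Q$ would bound a meridian disk. This disk meets $Q\setminus P$ in closed curves, which incompressibility allows us to remove by surgery. The parallel curve would then be free, a contradiction. The second assertion follows from Lemma~\ref{lem:ball}.
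\end{proof}

\begin{lem}\label{lem:handlebodies}
Every component of the exterior of $P\cup Q$ is a handlebody.
\end{lem}

\begin{proof}
A sphere that misses $P$ and $Q$ bounds a ball that misses both, so the components are irreducible. By Fact~\ref{facts}(2) it suffices to show that their fundamental groups are free. We treat the components in $W$; the argument for $V$ is the same.

Compress $P\setminus Q$ towards $W$, in the complement of $Q$, until no compression on that side remains. The disks used may be taken to form a collection $\D$ of disjoint meridian disks of $W$ missing $Q$. We claim that $P_\D\setminus Q$ is incompressible in $M\setminus Q$. If there is no free curve, then $\D=\emptyset$ and we have already seen this.

Otherwise $W$ has a free meridian $\alpha$. We first show that $\D\ne\emptyset$. Among spheres that miss $Q$ and enclose $\alpha$, take one meeting $P$ transversely and minimally. As in Lemma~\ref{lem:ball}, it does meet $P$, and only in essential curves; here we use that a disk in $P$ bounded by such a curve would miss $Q$. An innermost disk of the sphere is a meridian disk that misses $Q$ and $\alpha$. By strong irreducibility it lies in $W$. So $\D\ne\emptyset$.

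Now a compressing disk for $P_\D\setminus Q$ in $M\setminus Q$ must lie in $V\cup\eta(\D)$, by the choice of $\D$. By Lemma~\ref{lem:CG} its boundary bounds a disk $E\subset P_\D\subset W$. By Lemma~\ref{lem:no-meridian}, $E$ contains no curve of $\del R$. So $E\subset P_\D\setminus Q$, a contradiction. This proves the claim.

By the claim, each component of $M\setminus(P_\D\cup Q)$ is $\pi_1$-injective in one of the handlebodies bounded by $Q$, and so has free fundamental group. Each component of $W\setminus(P\cup Q)$ is recovered from such pieces by gluing along the disks $\D$. Its fundamental group is therefore free as well.
\end{proof}

This completes the proof of Theorem~\ref{thm:flat}.

\section{Enclosing the annuli in solid tori}\label{sec:tori}

Let $P$ be as in Theorem~\ref{thm:flat}. A \emph{sheet} is the closure of a component of $(P\cup Q)\setminus\del R$. Each sheet is a subsurface of $P$ or of $Q$ with essential boundary. So it is an annulus or has negative Euler characteristic. Let $Y$ be an invariant regular neighborhood of the union of $\del R$ and all the annular sheets.

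\begin{pro}\label{pro:tori}
There is an invariant union $U$ of disjoint solid tori with $Y\subset U$ and $\del U\subset\del Y$.
\end{pro}

\begin{proof}
The manifold $Y$ consists of solid tori around the curves of $\del R$, joined along longitudes by thickened annuli. So it is a circle bundle, and its fibers are isotopic to curves of $\del R$. Each torus $T\subset\del Y$ contains a fiber, and so does not lie in a ball. Since $M$ is atoroidal, Fact~\ref{facts}(3) shows that $T$ bounds a solid torus $U_T$. This solid torus is unique, because $g(M)\ge2$.

Suppose that $T\subset U_{T'}$ for another component $T'$ of $\del Y$. Every torus in a solid torus compresses, so by Fact~\ref{facts}(3) $T$ bounds a solid torus in $U_{T'}$. By uniqueness, $U_T\subset U_{T'}$. It follows that any two of the $U_T$ are nested or disjoint. Their union $U$ is therefore an invariant union of disjoint solid tori, with $\del U\subset\del Y$.

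If a component $Y_0$ of $Y$ were not contained in $U$, then the $U_T$ with $T\subset\del Y_0$ would make up its complement. By Fact~\ref{facts}(4), $M$ would be Seifert fibered. Hence $Y\subset U$.
\end{proof}

\section{Constructing the invariant splitting}\label{sec:surface}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
Put $X=\cl(M\setminus U)$ and $F=(P\cup Q)\cap X$. By Proposition~\ref{pro:tori}, $X$ is a union of components of $\cl(M\setminus Y)$. So $F$ is an invariant properly embedded surface in $X$, and its components are sheets of negative Euler characteristic with boundary collars removed. Cutting $X$ along $F$ gives components of the exterior of $P\cup Q$, which are handlebodies.

Let $O$ be the union of a component of $F$ and its image. In the compact connected surface $O/f$, choose a graph that contains the boundary and the images of the fixed points, and whose complement is one open disk. Its preimage is an invariant graph $G_O\supset\del O$ such that $O\setminus G_O$ consists of two open disks. Do this for every orbit $O$ and set
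$$H_1=\eta\Bigl(U\cup\bigcup_O G_O\Bigr),\qquad H_2=\cl(M\setminus H_1).$$
Both are invariant. The first is obtained from the solid tori $U$ by adding 0-handles and 1-handles. The second is obtained from $X$ cut along $F$ by adding a 1-handle through each of the open disks. So all components of $H_1$ and $H_2$ are handlebodies. A handlebody has connected boundary and $M$ is connected, so $H_1$ and $H_2$ are connected. Thus $S=\del H_1$ is a Heegaard surface.

Each orbit $O$ has a component in $P$. Choose one and denote its Euler characteristic by $-n_O$. Then $n_O\ge1$ and $\chi(O)\ge-2n_O$. Since no sheet is a disk, $\sum_O n_O\le-\chi(P)=2g-2$. Solid tori and circles have Euler characteristic zero, so
$$g(S)-1=-\chi(H_1)=-\sum_O\chi(G_O)=\sum_O\bigl(2-\chi(O)\bigr)\le\sum_O4n_O\le8g-8.$$
Hence $g(S)\le8g-7$.
\end{proof}

\section{The genus of $N$ and the bridge number of the branch set}\label{sec:quotient}

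The \emph{bridge number} of a link with respect to a Heegaard surface is the least $b$ such that, after an isotopy, the link meets each handlebody in $b$ arcs that are simultaneously parallel into the boundary.

\begin{proof}[Proof of Theorems~\ref{thm:quotient} and~\ref{thm:bridge}]
The covering involution $f$ preserves orientation because $N$ is orientable. Let $H_1\cup_S H_2$ be the splitting of Theorem~\ref{thm:invariant}.

We recall the standard description of $H_i/f$ (see \cite{PP}). By the Equivariant Loop Theorem \cite{MY}, an invariant system of disjoint disks cuts $H_i$ into balls. Replace each disk whose sides are exchanged by two parallel copies. By Fact~\ref{facts}(5), $H_i/f$ is then built from balls that meet the branch set in at most one unknotted arc, glued along disks that meet it in at most one point. Glue first along the disks that do meet the branch set. This gives balls of the same kind, and solid tori whose cores are components of the branch set. The other gluings add 1-handles disjoint from the branch set. In particular $H_i/f$ is a handlebody.

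Thus $S/f$ is a Heegaard surface for $N$. Let $k$ be its genus, and let $2a$ be the number of branch points on it. The Riemann--Hurwitz formula gives
$$2k+a=g(S)+1\le8g-6.$$
Hence $g(N)\le k\le4g-3$, which is Theorem~\ref{thm:quotient}.

By the description above, the branch set meets each $H_i/f$ in $a$ arcs and at most $k$ core curves. These are parallel into $S/f$ through disjoint disks and annuli. Push a short arc of each core curve along its annulus and across $S/f$, avoiding the disks and annuli of the other side. This turns the curve into one boundary parallel arc on each side. The bridge number is therefore at most $a+2k\le8g-6$, which is Theorem~\ref{thm:bridge}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} D. Bachman, S. Schleimer and E. Sedgwick, \emph{Sweepouts of amalgamated 3-manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 171--194.

\bibitem{CG} A. J. Casson and C. McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. \textbf{27} (1987), 275--283.

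\bibitem{Edmonds} A. L. Edmonds, \emph{A topological proof of the equivariant Dehn lemma}, Trans. Amer. Math. Soc. \textbf{297} (1986), 605--615.

\bibitem{Heil} W. Heil, \emph{Elementary surgery on Seifert fiber spaces}, Yokohama Math. J. \textbf{22} (1974), 135--139.

\bibitem{Hempel} J. Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{HR} C. Hodgson and J. H. Rubinstein, \emph{Involutions and isotopies of lens spaces}, Knot theory and manifolds (Vancouver, 1983), Lecture Notes in Math. 1144, Springer, 1985, 60--96.

\bibitem{Jaco} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conference Series in Mathematics 43, Amer. Math. Soc., 1980.

\bibitem{KR} T. Kobayashi and Y. Rieck, \emph{Local detection of strongly irreducible Heegaard splittings via knot exteriors}, Topology Appl. \textbf{138} (2004), 239--251.

\bibitem{MY} W. H. Meeks III and S.-T. Yau, \emph{The equivariant Dehn's lemma and loop theorem}, Comment. Math. Helv. \textbf{56} (1981), 225--239.

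\bibitem{PP} A. Pantaleoni and R. Piergallini, \emph{Involutions of 3-dimensional handlebodies}, arXiv:0806.0904.

\bibitem{Rieck} Y. Rieck, \emph{An-annular complexes in 3-manifolds}, Kyungpook Math. J. \textbf{45} (2005).

\bibitem{RR} Y. Rieck and J. H. Rubinstein, \emph{Invariant Heegaard surfaces in manifolds with involutions and the Heegaard genus of double covers}, Comm. Anal. Geom. \textbf{17} (2009); arXiv:math/0607145.

\bibitem{RS} H. Rubinstein and M. Scharlemann, \emph{Comparing Heegaard splittings of non-Haken 3-manifolds}, Topology \textbf{35} (1996), 1005--1026.

\bibitem{Scharlemann} M. Scharlemann, \emph{Local detection of strongly irreducible Heegaard splittings}, Topology Appl. \textbf{90} (1998), 135--147.

\bibitem{Waldhausen} F. Waldhausen, \emph{\"Uber Involutionen der 3-Sph\"are}, Topology \textbf{8} (1969), 81--91.

\bibitem{Wasserman} A. G. Wasserman, \emph{Equivariant differential topology}, Topology \textbf{8} (1969), 127--150.

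\end{thebibliography}

\end{document}
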